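\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\Dm}{\mathcal D_{\max}}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\fb}{\mathfrak b}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

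\title[Dirac--Coulomb Hadamard states at arbitrary coupling]{Hadamard states and relative charge densities for Dirac--Coulomb fields at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Dirac fields in the presence of finitely many point nuclei and a time-dependent external field, for arbitrary coupling constants and any self-adjoint realization. We show that the \emph{in} and \emph{out} vacua are Hadamard away from the nuclei. We also show that any two states which are Hadamard away from the nuclei differ by a locally trace class operator, with no assumption at the nuclei, and we find the optimal bound on their relative charge density. For the distinguished realization with $|\kappa|\le1$, the density behaves like a multiple of $r^{2\sqrt{1-\kappa^2}-2}$. The results extend to moving nuclei. They rest on a virial estimate valid on the maximal domain of the Dirac--Coulomb operator.
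\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
The current of a quantized Dirac field is defined by subtracting the singularities of a two-point function. On smooth backgrounds, the states for which this can be done are singled out by the Hadamard condition \cite{Ra,Ho,SV}. The natural candidates are known to satisfy it: see \cite{Wr} for static potentials, \cite{FMR} for time-dependent ones, and \cite{GS} for \emph{in} and \emph{out} states on asymptotically static spacetimes.

A point nucleus falls outside this theory and raises two questions.
\begin{enumerate}
\item Are the physical vacua Hadamard away from the nucleus, even though waves scatter off it?
\item How singular at the nucleus is the charge density of one Hadamard state relative to another?
\end{enumerate}
Baskin, Wrochna and Wunsch \cite{BWW} treated one nucleus at rest, with coupling constant $|\kappa|<\frac12$ and a smooth perturbation compactly supported in time. They answered (1) positively when $0$ is not in the spectrum of the asymptotic Hamiltonian \cite[Thm.~1.1]{BWW}. For (2) they obtained the bound $O(r^{-2-\ep})$, assuming in addition that both states are \emph{regular}, i.e.\ that their two-point functions preserve conormal regularity at $r=0$ \cite[Thm.~1.3]{BWW}.

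The restriction $|\kappa|<\frac12$ comes from the propagation theorem of Baskin--Wunsch \cite{BW} and excludes heavy elements such as lead and uranium. Hintz \cite{Hi} allows larger charges in high energy estimates for the stationary problem. For the density of the bound states of the static operator with $0<\kappa\le1$, Frank--Merz \cite{FM} recently proved the sharp bound $O(r^{2\sqrt{1-\kappa^2}-2})$.

\subsection{Main results}
We answer both questions for all coupling constants, with no regularity hypothesis and with the optimal rate. Let $x_1,\dots,x_J\in\R^3$ be distinct points, $X=\R^3\setminus\{x_1,\dots,x_J\}$, $M=\R\times X$ and $\cH=L^2(\R^3;\C^4)$. With the usual Dirac matrices $\alpha_k,\beta$, set
\begin{equation}\label{eq:H}
H(t)=-i\alpha\cdot\nabla+m\beta-\sum_{j=1}^J\frac{\kappa_j}{|x-x_j|}+V(t,x),\qquad m\in\R,\quad \kappa_j\in\R\setminus\{0\},
\end{equation}
where $V\in C^\infty(M)\cap C^\infty(\R;L^\infty(\R^3))$ takes values in Hermitian matrices. We fix \emph{any} self-adjoint extension of $H(0)|_{C_c^\infty(X)}$ and call its domain $\cD$. Every $H(t)$ is then self-adjoint on $\cD$. As in \cite{BWW}, the Dirac operator is $D=i\p_t+H(t)$ and $U(t,s)$ is its unitary evolution. We write $Tv=U(\cdot,0)v$.

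A \emph{density matrix} is an operator $0\le\gamma\le\one$ on $\cH$. It evolves by $\gamma(t)=U(t,0)\gamma U(0,t)$, and its two-point functions are
\[
\Lambda^-=T\gamma T^*,\qquad \Lambda^+=T(\one-\gamma)T^*.
\]
Let $\Sigma\subset T^*M\setminus0$ be the characteristic set of $D$, let $\tau$ be dual to $t$, and put $\Sigma^\pm=\Sigma\cap\{\pm\tau>0\}$. Following \cite[Def.~3.1]{BWW}, we call $\gamma$ \emph{Hadamard} if for each sign and all nonzero covectors $q_1,q_2$ over $M$ with $(q_1,q_2)\notin\Sigma^\pm\times\Sigma^\pm$, there are properly supported $B_i\in\Psi^0(M)$, elliptic at $q_i$, such that $B_1\Lambda^\pm B_2^*$ is smoothing. Nothing is required at the nuclei.

For the first theorem we assume that there is a self-adjoint operator $H_-$ on $\cD$ such that $V_-(t)=H(t)-H_-$ is a smooth family of bounded operators for $t\le t_-$, with
\begin{equation}\label{eq:in}
\lim_{t\to-\infty}\|V_-(t)\|=0,\qquad \int_{-\infty}^{t_-}\|\p_t^kV_-(t)\|\,dt<\infty\quad(k\ge1).
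\end{equation}
This allows symbolic decay like $|t|^{-\delta}$ for any $\delta>0$.

\begin{theorem}\label{thm:in}
Assume \eqref{eq:in}. Let $F:\R\to[0,1]$ be a Borel function such that $F(\lambda)-\one_{(-\infty,0]}(\lambda)=O(|\lambda|^{-\infty})$ as $|\lambda|\to\infty$. Then every weak limit point, as $s\to-\infty$, of
\[
\gamma_s=U(0,s)F(H_-)U(s,0)
\]
is Hadamard. The limit $\gamma_{\rm in}=\lim\gamma_s$ exists in norm if $\|V_-\|$ is integrable, and also if $F=\one_{(-\infty,0]}$ and $0\notin\operatorname{sp}(H_-)$.
\end{theorem}

The same holds for \emph{out} states. In particular, if $H(t)$ is constant in the past, the \emph{in} vacuum is Hadamard for all $\kappa_j$ and all $\cD$, with or without a spectral gap.

To describe the behavior at $x_j$, put $r=|x-x_j|$, $\kappa=\kappa_j$ and
\[
h=-i\alpha\cdot\nabla-\kappa/r,\qquad \mu_k=\sqrt{k^2-\kappa^2}\in[0,\infty)\cup i(0,\infty),\quad k=1,2,\dots
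\]
Separation of variables in $he=0$ gives solutions homogeneous of degree $-1\pm\mu_k$, and solutions containing $\log r$ when $\mu_k=0$. We call their finite linear combinations \emph{zero modes}. A zero mode is \emph{admissible} if it agrees near $x_j$ with an element of $\cD$. The $L^2(\mathbb S^2)$ norm of a nonzero zero mode is comparable, as $r\to0$, to $r^{\nu-1}|\log r|^\ell$ for some $\nu\in\R$ and $\ell\in\{0,1\}$. Let
\[
w_j(r)=r^{\nu_j-1}|\log r|^{\ell_j}
\]
be the fastest such growth among admissible zero modes. Since $\cD\subset L^2$, we have $\nu_j>-\frac12$. We fix a positive continuous function $w$ on $X$ equal to $w_j$ near each $x_j$; then $w\in L^2_\loc(\R^3)$.

For $|\kappa_j|\le1$ we say that $\cD$ is \emph{distinguished} at $x_j$ if $w_j=r^{\mu_1-1}$. This is automatic for $|\kappa_j|\le\sqrt3/2$, and for $\sqrt3/2<|\kappa_j|\le1$ it is the usual physical boundary condition (see \cite{DR}). The other realizations have $w_j=r^{-\mu_1-1}$ if $|\kappa_j|<1$, and $w_j=r^{-1}|\log r|$ if $|\kappa_j|=1$.

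\begin{theorem}\label{thm:rho}
Let $\gamma,\gamma_\rf$ be any two Hadamard density matrices.
\begin{enumerate}
\item The Schwartz kernel $\mathcal R$ of $\Lambda^--\Lambda^-_\rf$ is smooth on $M\times M$, and on bounded sets
\[
|\p_t^k\p_s^l\mathcal R(t,x;s,y)|\le C_{kl}\,w(x)w(y).
\]
\item The relative charge density $\rho(t,x)=\Tr_{\C^4}\mathcal R(t,x;t,x)$ is $O(w_j^2)$ near $x_j$ and belongs to $C^\infty(\R;L^1_\loc(\R^3))$. For every bounded measurable $\mathcal O\subset\R^3$, the operator $\one_{\mathcal O}(\gamma(t)-\gamma_\rf(t))\one_{\mathcal O}$ is trace class, with trace $\int_{\mathcal O}\rho(t,x)\,dx$.
\item If $|\kappa_j|\le1$ and $\cD$ is distinguished at $x_j$, there is $\rho_j\in C^\infty(\R)$ such that, locally uniformly in $t$,
\[
\rho(t,x)=\rho_j(t)\,r^{2\sqrt{1-\kappa_j^2}-2}+O\big(r^{2\sqrt{1-\kappa_j^2}-1}\big),\qquad r\to0.
\]
\end{enumerate}
\end{theorem}

In the range $|\kappa|<\frac12$ of \cite{BWW}, the exponent $-2-\ep$ is thus replaced by one larger than $-0.27$. For static $H$ and $\gamma-\gamma_\rf$ a spectral projection onto a bounded set, (3) recovers the short-distance bound of \cite{FM} and adds the leading asymptotics. The bound on $\rho$ cannot be improved in any of the cases considered.

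\begin{theorem}\label{thm:sharp}
For every $t_0$ and $j$ there are Hadamard projections $\gamma,\gamma_\rf$ and $c>0$ such that $\int_{\mathbb S^2}|\rho(t_0,x_j+r\theta)|\,d\theta\ge c\,w_j(r)^2$ for all small $r$.
\end{theorem}

By Powers--St\o rmer \cite{PS}, two gauge-invariant quasi-free states whose density matrices differ by a trace class operator are quasi-equivalent. Theorem \ref{thm:rho} therefore has the following consequence.

\begin{corollary}
Any two Hadamard density matrices define quasi-equivalent states on the CAR algebra over $L^2(\mathcal O;\C^4)$, at any time and for any bounded open $\mathcal O\subset\R^3$, including when $\mathcal O$ contains nuclei.
\end{corollary}

Finally, the singular part of the potential may itself depend on time. The precise setting for the next statement is given in Appendix \ref{app}.

\begin{theorem}\label{thm:move}
Theorems \ref{thm:in}--\ref{thm:sharp} hold for nuclei which move on disjoint smooth timelike worldlines and are at rest for large $|t|$, with potentials of Li\'enard--Wiechert type and a self-adjoint boundary condition at each nucleus. Near a nucleus, distance and charge density are measured in its instantaneous rest frame.
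\end{theorem}

We do not study the density renormalized by the Hadamard parametrix, nor the finer description of singularities along diffracted rays given in \cite[\S3.2]{BWW}.

\subsection{Method of proof, structure of paper}
The Hadamard condition only involves the sign of $\tau$, so there is no need to follow rays through the nuclei. We split solutions by a Hilbert transform in $t$ and propagate smoothness in $t$ of each half. A splitting argument of this kind, in the $\mathrm b$-calculus, was used by Contini--Strohmaier \cite{CS} for the Klein--Gordon equation with a timelike boundary. Like them, we follow \cite{SVW} in working with a square root of the two-point function, and we use the deformation idea of \cite{FNW}.

The main difficulty is to exclude singularities that stay on the worldline of a nucleus, since these are invisible to the Hadamard condition. We use the virial identity for this. On the maximal domain it has a boundary term, which can have either sign. That term has finite rank, and we show that it is negligible at high frequency because $h$ has no nonzero eigenvalue. The passage from such an estimate to regularity is in the spirit of observability arguments in control theory \cite{BZ}. The optimal rate then comes from the radial equation.

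Section \ref{sec:reg} contains the results on solutions, and Section \ref{sec:two} applies them to two-point functions. Appendix \ref{app} reduces moving nuclei to the setting of these two sections.

\section{Regularity of solutions and propagation of smoothness}\label{sec:reg}

\subsection{Dirac--Coulomb propagator}\label{ss:prop}
Sections \ref{sec:reg} and \ref{sec:two} use only the following assumptions. They hold for \eqref{eq:H}, with $N_j=1$.
\begin{itemize}
\item[(A1)] $H(t)=-i\sum a_k(t,x)\p_k+b(t,x)$ is formally self-adjoint and elliptic on $X$. The $a_k$ are smooth on $\R^4$ and equal $\alpha_k$ for large $|x|$, and $b$ is smooth on $M$.
\item[(A2)] $H(t)$ is self-adjoint on a fixed domain $\cD\supset C_c^\infty(X)$, and $H\in C^\infty(\R;B(\cD,\cH))$.
\item[(A3)] On a ball around $x_j$ we have $H(t)=N_j(t,x)h+W_j(t,x)$, where $N_j$ is smooth, scalar and positive up to $r=0$, and $W_j\in C^\infty(\R;L^\infty)$.
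\end{itemize}
By ellipticity, $\Sigma=\Sigma^+\cup\Sigma^-$. We write $D_t=-i\p_t$. A \emph{cutoff} is a function $\chi\in C_c^\infty(\R^3)$ equal to $1$ near all the nuclei. By $\chi_j$ we denote a smooth function equal to $1$ near $x_j$ and supported in a small ball around it. An element of the maximal domain of $H(t)$ which vanishes near the nuclei is a graph limit of elements of $C_c^\infty(X)$. Hence multiplication by $\chi$ or $\chi_j$ preserves $\cD$.

By duality $H(t)$ maps $\cH$ to $\cD^*$. The resolvent $G(t)=(H(t)+i)^{-1}$ is smooth in $t$, both in $B(\cH,\cD)$ and in $B(\cD^*,\cH)$. Unless stated otherwise, equations are understood as identities of $\cD^*$-valued distributions in $t$.

Let $B\in C^\infty(\R;B(\cH))$. By Kato's theory \cite[Ch.~5, Thms.~2.3, 4.8, 5.3]{Pa}, the equation $(D+B)u=f$ has an evolution operator, and for $f\in C^1(\R;\cH)$ and $u(t_0)\in\cD$, Duhamel's formula gives a solution in $C^1(\R;\cH)\cap C^0(\R;\cD)$. Pairing with such solutions of the adjoint equation shows that every solution $u\in L^2_\loc(\R;\cH)$ with $f\in L^1_\loc(\R;\cH)$ is continuous and given by Duhamel's formula.

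\subsection{Radial coordinates and boundary values}\label{ss:rad}
Fix $j$ and take $x_j=0$. The material of this subsection is standard in essence (cf.\ \cite{Th,DR}). Let $\cK=L^2(\mathbb S^2;\C^4)$ and $\alpha_r=\alpha\cdot x/r$. Let $K$ be the spin-orbit operator, acting as $1+\sigma\cdot(-ix\times\nabla)$ on both $2$-spinor components. It has spectrum $\mathbb Z\setminus\{0\}$ and anticommutes with $\alpha_r$, and
\begin{equation}\label{eq:rad}
r\,h\,r^{-1}=-i\alpha_r(\p_r-\Theta/r),\qquad \Theta=K+i\kappa\alpha_r,\qquad \Theta^2=K^2-\kappa^2 .
\end{equation}
The finite-dimensional spaces $\cK_k=\ker(K^2-k^2)$ are mutually orthogonal and invariant under $K$ and $\alpha_r$. On $\cK_k$,
\begin{equation}\label{eq:power}
r^\Theta=\sum_\pm r^{\pm\mu_k}\tfrac12(1\pm\Theta/\mu_k)\quad(\mu_k\ne0),\qquad r^\Theta=1+\Theta\log r\quad(\mu_k=0),
\end{equation}
and the projections in the first formula are bounded uniformly in $k$. The zero modes are the functions $r^{\Theta-1}c$ with $c$ in a finite sum of the $\cK_k$. Since $\cK_1=\{\zeta+\alpha_r\zeta':\zeta,\zeta'\in\C^4\}$ and $K\zeta=\zeta$, for $|\kappa|\le1$ we find
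\begin{equation}\label{eq:ground}
\ker(\Theta-\mu_1)=\Big\{\Big(1+\frac{i\kappa}{1+\mu_1}\alpha_r\Big)\zeta:\ \zeta\in\C^4\Big\}.
\end{equation}

Let $\Dm=\{u\in\cH: hu\in\cH\text{ in the sense of distributions on }\R^3\setminus\{0\}\}$. For $a>0$ let $\cK^a$ be the sum of the generalized eigenspaces of $\Theta$ for the eigenvalues with real part in $(-\frac12,a)$, and set
\[
[f]_a=\sup_{s>0}s^{1/2-a}\|f\|_{L^2(s<r<2s)}.
\]

\begin{lemma}\label{lem:exp}
Let $a>0$ be different from all $\re\mu_k$. If $u\in\Dm$ is supported in $r\le1$ and $[hu]_a<\infty$, there is a unique $c\in\cK^a$ with
\[
\|u(r\,\cdot)-r^{\Theta-1}c\|_\cK\le C[hu]_a\,r^{a-1}.
\]
Moreover $\|c\|\le C(\|u\|+[hu]_a)$.
\end{lemma}

\begin{proof}
By \eqref{eq:rad}, $\psi=ru$ solves $\psi'-\Theta\psi/r=g$, where $g=i\alpha_r\,r\,hu$ satisfies $\int_s^{2s}\|g\|_\cK\le[hu]_as^a$. Let $\Pi_<$ and $\Pi_>$ be the spectral projections of $\Theta$ for real parts below and above $a$. By \eqref{eq:power} there is $\eta>0$ with $\|s^\Theta\Pi_<\|\le Cs^{a-\eta}$ for $s\ge1$, and $\|s^\Theta\Pi_>\|\le Cs^{a+\eta}$ for $s\le1$. Summing over dyadic intervals, we see that
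\[
\psi_0(r)=\int_0^r(r/s)^\Theta\Pi_<g(s)\,ds-\int_r^\infty(r/s)^\Theta\Pi_>g(s)\,ds
\]
has norm at most $C[hu]_ar^a$. In each $\cK_k$, the difference $\psi-\psi_0$ has the form $r^\Theta c_k$. We have $\Pi_>c_k=0$, because $\Pi_>\psi$ and $\Pi_>\psi_0$ vanish for $r>1$. Square integrability at $0$ removes the components with real part at most $-\frac12$. Uniqueness follows from \eqref{eq:power}, and the bound on $c$ from the equivalence of norms on $\cK^a$.
\end{proof}

Fix $a_0\in(0,\frac12)$ larger than every $\re\mu_k$ that is below $\frac12$. Then $\cK^{a_0}$ is the sum of the $\cK_k$ with $k^2<\kappa^2+\frac14$, and $[f]_{a_0}\le\|f\|$ for $f$ supported in $r\le1$. Applying the lemma to $\chi_ju$ defines the \emph{boundary value} $c_j(u)\in\cK^{a_0}$. It is a bounded surjective map on $\Dm$ and, by (A3), on the maximal domain of $H(t)$. As $\Theta^*\alpha_r+\alpha_r\Theta=0$, the quantity $\la r^\Theta c,\alpha_rr^\Theta c'\ra$ is independent of $r$. Integration by parts thus gives, on the maximal domain,
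\begin{equation}\label{eq:green}
\la H(t)u,v\ra-\la u,H(t)v\ra=-i\sum_jN_j(t,x_j)\la c_j(u),\alpha_rc_j(v)\ra_\cK ,
\end{equation}
and similarly for $h$. None of this uses (A2). We record three consequences.

\begin{itemize}
\item[(i)] An element of the maximal domain with vanishing boundary values is a graph limit of test functions. For $H(t)$, it therefore lies in $\cD$.
\item[(ii)] If $u\in\cD$ and Lemma \ref{lem:exp} applies to $\chi_ju$ with $a\ge a_0$, the resulting zero mode $e$ is admissible. Indeed $\chi_j(u-e)\in\cD$ by (i).
\item[(iii)] If $|\kappa|\le\sqrt3/2$, then $\cK^{a_0}=0$, $w_j=r^{\mu_1-1}$ and $\frac12\le\mu_1<1<\mu_2$. If $|\kappa|>\sqrt3/2$, then $c_j$ does not vanish on $\cD$: otherwise \eqref{eq:green} and self-adjointness would put $\chi_jr^{\Theta-1}c$ in $\cD$ for all $c\in\cK^{a_0}$. In this case $\nu_j<a_0$, and $w_j$ is the fastest growth among the $r^{\Theta-1}c_j(u)$, $u\in\cD$.
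\end{itemize}

\subsection{The virial estimate}
Let $Z=x\cdot\nabla+\frac32$, which is formally skew-adjoint and satisfies $[h,Z]=h$. Interior elliptic estimates on dyadic shells give, for compactly supported $u\in\Dm$,
\begin{equation}\label{eq:ell}
\|r\nabla u\|\le C(\|u\|+\|r\,hu\|).
\end{equation}
For such $u$ we can therefore define the defect in the virial identity,
\[
\fb(u)=\re\la hu,2Zu-u\ra .
\]

\begin{lemma}\label{lem:defect}
For every $\eta>0$ there is $C_\eta$ such that, for all compactly supported $u\in\Dm$ and all real $\tau\ne0$,
\[
|\fb(u)|\le\eta|\tau|\,\|u\|^2+C_\eta|\tau|^{-1}\|(h-\tau)u\|^2 .
\]
\end{lemma}

\begin{proof}
Since $h$ and $\fb$ are homogeneous of degree one under unitary dilations, we may assume $\tau=\pm1$. By \eqref{eq:ell}, the Hermitian form associated with $\fb$ is continuous in the graph norm on functions supported in a fixed ball. Because $[h,Z]=h$, it vanishes when one argument is in $C_c^\infty(\R^3\setminus\{0\})$, hence by (i) when one argument has boundary value zero. So $\fb(u)$ is a quadratic form in $c_j(u)$, and it suffices to prove the inequality with $\|c_j(u)\|^2$ on the left.

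If that fails, there is a bounded sequence $u_n$ in $\cH$ with $\|c_j(u_n)\|=1$ and $(h-\tau)u_n\to0$. Since $c_j$ has finite rank, a weak limit point in $\Dm$ is a nonzero $u\in\cH$ with $hu=\tau u$.

We show that there is no such $u$. The component $\psi$ of $ru$ in $\cK_k$ solves $-i\alpha_r\psi'=(\tau-Y/r)\psi$, where $Y=i\alpha_rK-\kappa$ is Hermitian. Thus $E=\la\psi,(\tau-Y/r)\psi\ra$ satisfies $E'=r^{-2}\la\psi,Y\psi\ra$. For large $r$, $|E|$ is comparable to $\|\psi\|^2$ and $|E'|\le Cr^{-2}|E|$. Unless $\psi=0$, it follows that $E$ has a nonzero limit at infinity, contradicting $\psi\in L^2$.
\end{proof}

The next estimate involves no boundary condition. Norms without subscript are those of $L^2(\R;\cH)$.

\begin{proposition}\label{prop:vir}
Let $I$ be a compact interval. There are $C,\ep_0>0$ with the following property. If $\ep<\ep_0$, $z\in L^2(\R;\cH)$ is supported in $I\times\{|x-x_j|\le\ep\}$, and $Dz\in L^2(M)$ in the sense of distributions on $M$, then
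\[
\|z\|\le C\ep\|Dz\|+C_\ep\|z\|_{H^{-1}(\R;\cH)}.
\]
\end{proposition}

\begin{proof}
After reparametrizing time we may assume $N_j(t,0)=1$. Choose a real function $n\in1+C_c^\infty(\R^4)$ with $n(t,0)=1$ for all $t$ and $n=1/N_j$ near $I\times\{0\}$. Put
\[
L=\tfrac12(nD_t+D_tn),\qquad P=L-h.
\]
By (A3), $\|Pz\|\le C(\|Dz\|+\|z\|)$.

\emph{Step 1.} Let $y\in L^2(\R;\cH)$ be supported in $r\le\ep$, with time frequencies in $[\lambda,4\lambda]$ or in $[-4\lambda,-\lambda]$, where $\lambda\ge1/\ep$. Suppose $g=Py\in L^2$. We claim that, for small $\ep$,
\begin{equation}\label{eq:dyadic}
\|y\|\le C\ep\|g\|.
\end{equation}
Since $n-1$ and $\p_tn$ are $O(r)$, we have $\|(L-D_t)y\|\le C\ep\lambda\|y\|$. In particular $hy=Ly-g\in L^2$, and \eqref{eq:ell} gives
\[
\|y\|+\|Zy\|\le C\ep(\lambda\|y\|+\|g\|).
\]
By the definition of $\fb$,
\begin{equation}\label{eq:vir}
\la Ly,y\ra=2\re\la Ly,Zy\ra-\re\la g,2Zy-y\ra-\int\fb(y(t))\,dt .
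\end{equation}
The left side has modulus at least $(1-C\ep)\lambda\|y\|^2$.

For the first term on the right, commuting $L$ with $Z$ gives
\[
2\re\la Ly,Zy\ra=-\re\la y,(x\cdot\nabla n)D_ty\ra=O(\ep\lambda)\|y\|^2 .
\]
There is no boundary contribution here, since $y$ is a limit of test functions supported in $r\ne0$ for the norm $\|y\|+\|D_ty\|+\|r\nabla y\|$. The second term is at most $C\ep\|g\|(\lambda\|y\|+\|g\|)$. For the third, Plancherel's theorem in $t$ and Lemma \ref{lem:defect} with $\eta=\frac1{16}$ give the bound
\[
\tfrac14\lambda\|y\|^2+C\lambda^{-1}\|(h-D_t)y\|^2\le\big(\tfrac14+C\ep^2\big)\lambda\|y\|^2+C\lambda^{-1}\|g\|^2 .
\]
Divide \eqref{eq:vir} by $\lambda\ge1/\ep$ and take $\ep$ small. We obtain $\|y\|^2\le C\ep\|g\|\|y\|+C\ep^2\|g\|^2$, which is \eqref{eq:dyadic}.

\emph{Step 2.} Take a real $q\in C_c^\infty((1,4))$ with $\sum_{\lambda\in2^{\mathbb Z}}q(\tau/\lambda)^2=1$ for $\tau>0$, and let $\tilde q(\tau)=\tau q'(\tau)$. Multipliers in $t$ commute with $h$. Taylor's formula for $n$ in the variable $t$ gives
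\[
[q(\pm D_t/\lambda),P]=-i(\p_tn)\,\tilde q(\pm D_t/\lambda)+O_{L^2\to L^2}(\lambda^{-1}).
\]
Hence $z_\lambda^\pm=q(\pm D_t/\lambda)z$ satisfy $\sum_{\pm,\,\lambda\ge1}\|Pz^\pm_\lambda\|^2\le C(\|Pz\|^2+\|z\|^2)$. Apply \eqref{eq:dyadic} for $\lambda\ge1/\ep$, and bound the remaining frequencies by $C_\ep\|z\|_{H^{-1}(\R;\cH)}$. This yields the assertion with an extra term $C\ep\|z\|$ on the right, which is absorbed.
\end{proof}

\subsection{Propagation of smoothness}

\begin{proposition}\label{prop:smooth}
Let $u\in L^2_\loc(\R;\cH)$ and $Du=f\in C^\infty(\R;\cD^*)$. Then $u\in C^\infty(\R;\cH)$ under either of the following hypotheses:
\begin{itemize}
\item[(a)] $u\in C^\infty(I;\cH)$ for some nonempty open interval $I$;
\item[(b)] $(1-\chi)u\in C^\infty(\R;\cH)$ for every cutoff $\chi$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: an induction.} We have $Gf\in C^\infty(\R;\cH)$ and $DGf=f+i(\p_t-1)Gf$. Replacing $u$ by $u-Gf$, we may therefore assume $f\in C^\infty(\R;\cH)$. Then $u\in C^0(\R;\cH)$.

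Suppose $u\in C^k(\R;\cH)$. If $k\ge1$, the identity $u=G(f-iu'+iu)$ shows that $u\in C^{k-1}(\R;\cD)$ and $u^{(k-1)}+iGu^{(k)}\in C^1(\R;\cD)$. Differentiating $Du=f$ a total of $k$ times, we get for every $k\ge0$
\begin{equation}\label{eq:diff}
(D+B)u^{(k)}=f_k\in C^1(\R;\cH),\qquad B=-ikH'G\in C^\infty(\R;B(\cH)).
\end{equation}
By \S\ref{ss:prop}, $u\in C^{k+1}(\R;\cH)$ as soon as $u^{(k)}(t_0)\in\cD$ for one time $t_0$. Under (a) this holds for $t_0\in I$, by \eqref{eq:diff}. It remains to verify it under (b).

\emph{Step 2: regularization.} We work on $I=[0,1]$ and put $H_B=H+B$. For large $\mu$, the function $(H_B+i\mu)^{-1}f_k$ is in $C^1(I;\cD)$. Let $y$ be $u^{(k)}$ minus this function. Then $y\in C^0(I;\cH)$ and
\[
(D+B)y=g\in C^0(I;\cD),
\]
and we must show that $y(t)\in\cD$. For every cutoff $\chi$ we have $(1-\chi)y\in C^1(I;\cH)$, so the equation gives $(1-\chi)y\in C^0(I;\cD)$.

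For small $\delta>0$ set
\[
R_\delta=(1+i\delta H_B)^{-1},\qquad y_\delta=R_\delta y,\qquad z_\delta=H_By_\delta=(y-y_\delta)/(i\delta).
\]
The operators $R_\delta$ are uniformly bounded on $\cH$, and $\delta R_\delta$ are uniformly bounded from $\cH$ to $\cD$. Moreover
\begin{align*}
(D+B)y_\delta&=R_\delta g+\delta R_\delta H_B'y_\delta,\\
(D+B)z_\delta&=R_\delta H_Bg+iR_\delta H_B'y_\delta,\\
(1-\chi)z_\delta&=R_\delta H_B(1-\chi)y-R_\delta[\chi,H_B]R_\delta y.
\end{align*}
Fix a nonzero $\phi\in C_c^\infty((0,1))$. The first identity shows that $z_\delta+i\p_ty_\delta$ is bounded, so $\phi z_\delta$ is bounded in $H^{-1}(\R;\cH)$. The third shows that $(1-\chi)z_\delta$ is bounded in $L^\infty(I;\cH)$, for each cutoff $\chi$. The second gives $\|Dz_\delta(t)\|\le C(1+\|z_\delta(t)\|)$. By Gronwall's inequality, started at any point of $I$, we conclude that
\[
\mathsf m_\delta:=\sup_I\|z_\delta(t)\|\le C(1+\|\phi z_\delta\|_{L^2(\R;\cH)}).
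\]
All these bounds are uniform in $\delta$.

\emph{Step 3: absorption.} Let $0\le\chi_\ep\le1$ be a cutoff supported within distance $\ep$ of the nuclei. As $[H,\chi_\ep]$ is a bounded function supported away from them,
\[
\|D(\phi\chi_\ep z_\delta)\|_{L^2}\le C\mathsf m_\delta+C_\ep,
\]
with $C$ independent of $\ep$. Proposition \ref{prop:vir}, applied at each nucleus, gives $\mathsf m_\delta\le C\ep\,\mathsf m_\delta+C_\ep$. Fixing $\ep$ small, we see that $H_By_\delta(t)$ stays bounded as $\delta\to0$. Since $y_\delta(t)\to y(t)$, we get $y(t)\in\cD$.
\end{proof}

We now introduce the frequency splitting. Fix $\vartheta_0\in C_c^\infty((-1,1))$ equal to $1$ near $0$, and let $Q^\pm$ be convolution in $t$ with
\[
k_\pm(t)=\pm\frac{i}{2\pi}\,\frac{\vartheta_0(t)}{t\pm i0}.
\]
Then $Q^++Q^-=\one$, and $\hat k_\pm(\tau)=\one_{\{\pm\tau>0\}}+O(|\tau|^{-\infty})$ together with its derivatives. The commutator $[H,Q^\pm]$ has the smooth, properly supported, $B(\cH,\cD^*)$-valued kernel $k_\pm(t-s)(H(t)-H(s))$. Hence
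\begin{equation}\label{eq:comm}
DQ^\pm u-Q^\pm Du\in C^\infty(\R;\cD^*),\qquad u\in L^2_\loc(\R;\cH).
\end{equation}
Proposition \ref{prop:smooth}(a) now gives the following.

\begin{corollary}\label{cor:freq}
Let $u,Du\in L^2_\loc(\R;\cH)$ and $Q^\pm Du\in C^\infty(\R;\cH)$. If $Q^\pm u$ is a smooth $\cH$-valued function on some open interval, then it is so on $\R$.
\end{corollary}

We also need two facts about $u\in L^2_\loc(M)$. Both follow by localizing and taking the Fourier transform, since $\hat k_\pm(\tau)$ decays rapidly in any cone $\mp\tau\ge c|\xi|$, $c>0$:
\begin{equation}\label{eq:QWF}
\begin{aligned}
\WF(u)\subset\{\mp\tau>0\}\ &\Longrightarrow\ Q^\pm u\in C^\infty(M),\\
Q^\pm u\in C^\infty(\R;L^2_\loc(X))\ &\Longrightarrow\ \WF(u)\cap\{\pm\tau>0\}=\emptyset .
\end{aligned}
\end{equation}

\subsection{Pointwise bounds}

\begin{proposition}\label{prop:pt}
Let $u=Tv$, and suppose $\chi u\in C^\infty(\R;\cH)$ for every cutoff $\chi$. Then $u\in C^\infty(M)$, and $|\p_t^ku|\le C_kw$ on bounded sets. If $|\kappa_j|\le1$ and $\cD$ is distinguished at $x_j$, there is $\zeta\in C^\infty(\R;\C^4)$ such that
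\[
u(t,x)=r^{\mu_1-1}\Big(1+\frac{i\kappa_j}{1+\mu_1}\alpha_r\Big)\zeta(t)+O(r^{\mu_1}),
\]
locally uniformly in $t$, and this expansion may be differentiated in $t$.
\end{proposition}

\begin{proof}
We have $\WF(u)\subset\Sigma\cap\{\tau=0\}=\emptyset$. From $\chi u=G\big(i\chi u-i\chi u'+[H,\chi]u\big)$ we get $\chi u\in C^\infty(\R;\cD)$. Put $u_k=\p_t^ku$. Near $x_j$ the equation reads $hu=N_j^{-1}(D_t-W_j)u$, so that
\begin{equation}\label{eq:boot}
|hu_k|\le C\sum_{l\le k+1}|u_l|.
\end{equation}
All bounds below are locally uniform in $t$.

Apply Lemma \ref{lem:exp} to $\chi_ju_k$ with $a=a_0$. If $|\kappa_j|>\sqrt3/2$, then (ii) and (iii) give
\begin{equation}\label{eq:mean}
\|u_k(t,r\,\cdot)\|_\cK\le C_kw_j(r)\qquad\text{for all }k.
\end{equation}
If $|\kappa_j|\le\sqrt3/2$, we first get the bound $C_kr^{a_0-1}$. Then $[h\chi_ju_k]_1\le C_k$ by \eqref{eq:boot}, and the lemma with $a=1$ gives \eqref{eq:mean}.

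Next rescale the shell $\{s<r<2s\}$ to unit size and use the interior $W^{1,p}$ estimate for $h$. With $p=2$, \eqref{eq:boot} and \eqref{eq:mean} give $L^6$ bounds for all $u_k$. With $p=6$, they give $|u_k|\le C_kw_j$.

In the distinguished case, $|hu_k|\le C_kr^{\mu_1-1}$. Since $\kappa_j\ne0$, we have $\mu_1+1<\mu_2$, so Lemma \ref{lem:exp} applies with $a=\mu_1+1$. It gives a zero mode $e_k=r^{\Theta-1}c$ with $c\in\cK_1$ and $\|u_k-e_k\|_\cK=O(r^{\mu_1})$. By \eqref{eq:mean}, $c$ lies in the space \eqref{eq:ground}. As $h(u_k-e_k)=O(r^{\mu_1-1})$, the same interior estimates give $|u_k-e_k|\le C_kr^{\mu_1}$. Finally, $r^{1-\mu_1}u$ converges as $r\to0$ together with all its $t$-derivatives, so $\zeta$ is smooth and $e_k=\p_t^ke_0$.
\end{proof}

\section{Singularities of two-point functions}\label{sec:two}

\subsection{Hadamard condition}
For a density matrix $\gamma$ put $R_-=\gamma^{1/2}$ and $R_+=(\one-\gamma)^{1/2}$. Then $\Lambda^\pm=(TR_\pm)(TR_\pm)^*$ and $\Lambda^++\Lambda^-=S:=TT^*$.

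\begin{lemma}\label{lem:S}
If $f\in L^2(M)$ has compact support in $M$ and $\WF(f)\cap\Sigma^\pm=\emptyset$, then $\WF(Sf)\subset\Sigma^\mp$.
\end{lemma}

\begin{proof}
Take the upper sign. The operator $D$ is elliptic on $\WF(f)\cap\{\tau\ge0\}$. A microlocal parametrix therefore gives $f=Df_1+f_2$, where $f_1\in H^1$ and $f_2\in L^2$ have compact support in $M$, and $\WF(f_2)\subset\{\tau<0\}$. We have $SDf_1=0$, and $Q^+f_2\in C_c^\infty(M)$ by \eqref{eq:QWF}. Now $Sf_2$ is the difference of the retarded and advanced solutions of $Du=if_2$. Each vanishes on a half-line in $t$, so $Q^+Sf_2\in C^\infty(\R;\cH)$ by Corollary \ref{cor:freq}. We conclude by \eqref{eq:QWF}.
\end{proof}

\begin{proposition}\label{prop:had}
The following are equivalent, each statement being required for both signs.
\begin{enumerate}
\item $\gamma$ is Hadamard.
\item $\WF(TR_\pm v)\subset\Sigma^\pm$ for all $v\in\cH$.
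\item $\chi Q^\mp TR_\pm v\in C^\infty(\R;\cH)$ for all $v\in\cH$ and all cutoffs $\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2). Let $q\notin\Sigma^\pm$, and let $B_1,B_2$ be elliptic at $q$ with $B_1\Lambda^\pm B_2^*$ smoothing. Put $f_\xi=\phi\,e^{i\xi\cdot(t,x)}\zeta$, where $\zeta\in\C^4$, $\phi$ is supported close to the base point of $q$, and $\xi$ lies in a small cone around $q$. With microlocal parametrices $C_i$ we have $f_\xi=B_i^*C_if_\xi+O(|\xi|^{-\infty})$ in $L^2$, with supports in a fixed compact set. As $\Lambda^\pm$ is locally bounded on $L^2$,
\[
\|R_\pm T^*f_\xi\|^2=\la f_\xi,\Lambda^\pm f_\xi\ra=O(|\xi|^{-\infty}).
\]
So $\la f_\xi,TR_\pm v\ra$ decays rapidly, and $q\notin\WF(TR_\pm v)$.

(2)$\Rightarrow$(1). We treat $\Lambda^+$. By symmetry of $\Lambda^+$ we may assume $q_1\notin\Sigma^+$. Choose compactly supported $B_i$ elliptic at $q_i$, such that the microsupport of $B_1$ misses $\Sigma^+$ and that of $B_2$ misses one of $\Sigma^+,\Sigma^-$. By the closed graph theorem, $B_1TR_+:\cH\to H^N$ is bounded for every $N$. If $B_2$ misses $\Sigma^+$, the same holds for $B_2TR_+$, so $B_1\Lambda^+B_2^*$ is smoothing. If $B_2$ misses $\Sigma^-$, then $B_1\Lambda^+B_2^*$ still maps $L^2$ to $H^N$. So does its adjoint
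\[
B_2SB_1^*-B_2\Lambda^-B_1^*,
\]
by Lemma \ref{lem:S} for the first term and by (2) for the second. By duality and interpolation, $B_1\Lambda^+B_2^*$ maps $H^{-N/2}$ to $H^{N/2}$ for every $N$.

(2)$\Rightarrow$(3). Let $u=TR_\pm v$. By \eqref{eq:QWF}, $Q^\mp u$ is smooth on $M$. Hence $\chi Q^\mp u$ satisfies hypothesis (b) of Proposition \ref{prop:smooth}, and by \eqref{eq:comm}
\[
D\chi Q^\mp u=\chi DQ^\mp u+[H,\chi]Q^\mp u\in C^\infty(\R;\cD^*).
\]

(3)$\Rightarrow$(2) follows from \eqref{eq:QWF}.
\end{proof}

\subsection{In and out states}

\begin{proof}[Proof of Theorem \ref{thm:in}]
Let $\gamma$ be a weak limit point of $\gamma_s$. We show that $Q^+T\gamma^{1/2}v\in C^\infty(\R;\cH)$ for all $v$. The argument for $\one-\gamma$ is the same with the sign of $\tau$ reversed, and Proposition \ref{prop:had} then applies.

Changing the reference time, we may assume $t_->3$. By Corollary \ref{cor:freq} it suffices to prove smoothness for $t<0$, which only involves $H(t)$ for $t\le1$. We may therefore cut $V_-$ off for $t\ge2$ and assume that $H(t)=H_-+V_-(t)$ on $\R$, with $\|V_-^{(k)}\|\in L^1(\R)$ for all $k\ge1$.

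Let $u_s(t)=U(t,s)F(H_-)^{1/2}$. For $q\in C_c^\infty((0,\infty))$ and $\lambda\ge1$ define
\[
\mathsf m_q(\lambda)=\limsup_{s\to-\infty}\ \sup_t\|q(D_t/\lambda)u_s(t)\|_{B(\cH)} .
\]
The operator $q(D_t/\lambda)$ is convolution with $\lambda\check q(\lambda\,\cdot)$, so $\mathsf m_q$ is bounded. We have $Dq(D_t/\lambda)u_s=[V_-,q(D_t/\lambda)]u_s$. By Taylor's formula, with universal constants $C_k$,
\[
[V_-,q(D_t/\lambda)]u_s=\sum_{k=1}^{N-1}C_k\lambda^{-k}V_-^{(k)}q^{(k)}(D_t/\lambda)u_s+O(\lambda^{-N}),
\]
where the remainder is estimated in $L^1_t$, uniformly in $s$, using $\|V_-^{(N)}\|\in L^1$.

For fixed $\sigma$, $U(s-\sigma,s)\to e^{-i\sigma H_-}$ in norm as $s\to-\infty$. Hence the value of $q(D_t/\lambda)u_s$ at $t=s$ tends to $q(H_-/\lambda)F(H_-)^{1/2}$, which is $O(\lambda^{-\infty})$. Duhamel's formula now gives
\[
\mathsf m_q(\lambda)\le C\sum_{k=1}^{N-1}\lambda^{-k}\,\mathsf m_{q^{(k)}}(\lambda)+C\lambda^{-N}.
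\]
By induction on $N$, simultaneously for all $q$, we get $\mathsf m_q(\lambda)=O(\lambda^{-N})$ for every $N$.

Let $A$ be the bounded operator $v\mapsto(q(D_t/\lambda)Tv)(t)$, for fixed $t$ and $\lambda$. Then
\[
\|A\gamma^{1/2}\|^2=\|A\gamma A^*\|\le\limsup_{s\to-\infty}\|A\gamma_sA^*\|\le\mathsf m_q(\lambda)^2 .
\]
Thus the dyadic pieces of $T\gamma^{1/2}v$ with $\tau>0$ are $O(\lambda^{-\infty})$ in $L^\infty(\R;\cH)$. The same is then true of all the dyadic pieces of $Q^+T\gamma^{1/2}v$, which is therefore smooth.

It remains to discuss convergence. The weak derivative of $\gamma_s$ is $iU(0,s)[F(H_-),V_-(s)]U(s,0)$, so $\gamma_s$ converges in norm if $\|V_-\|$ is integrable. Suppose instead that $0\notin\operatorname{sp}(H_-)$. For $s\ll0$, the operator $H(s)$ has a uniform gap at $0$. The formula
\[
\Pi(s):=\one_{(-\infty,0]}(H(s))=\frac12-\frac1{2\pi}\,\mathrm{p.v.}\!\int_\R(H(s)+iy)^{-1}dy
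\]
shows that $\Pi(s)\to\one_{(-\infty,0]}(H_-)$ in norm and $\|\Pi'(s)\|\le C\|V_-'(s)\|$. The derivative of $U(0,s)\Pi(s)U(s,0)$ is $U(0,s)\Pi'(s)U(s,0)$, which is integrable. So $\gamma_s$ converges in this case too.
\end{proof}

\subsection{Relative charge density}

\begin{proof}[Proof of Theorem \ref{thm:rho}]
Let $\Delta=\gamma-\gamma_\rf=(\one-\gamma_\rf)-(\one-\gamma)$. By Proposition \ref{prop:had}(3), the first expression shows that $\chi Q^+T\Delta v$ is smooth, and the second that $\chi Q^-T\Delta v$ is smooth. Hence $\chi T\Delta v\in C^\infty(\R;\cH)$ for all $v$ and all cutoffs $\chi$.

For $\phi\in C_c^\infty(\R)$ let $\Phi(\tau)=\int e^{-it\tau}\phi(t)\chi U(t,0)\,dt$. By the uniform boundedness principle, $\|\Phi(\tau)\Delta\|=O(|\tau|^{-\infty})$. With $R=|\Delta|^{1/2}$ we get
\[
\|\Phi(\tau)R\|^2=\big\|\Phi(\tau)|\Delta|\Phi(\tau)^*\big\|\le\|\Phi(\tau)\Delta\|\,\|\Phi(\tau)\|=O(|\tau|^{-\infty}).
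\]
So Proposition \ref{prop:pt} applies to $TRv$, for every $v\in\cH$.

Define $E(t,x)v=(TRv)(t,x)$. By the closed graph theorem and the uniform boundedness principle, $E\in C^\infty(M;B(\cH,\C^4))$, and $\|\p_t^kE(t,x)\|\le C_kw(x)$ on bounded sets. Since $\Delta=R\,\sgn(\Delta)R$,
\[
\mathcal R(t,x;s,y)=E(t,x)\sgn(\Delta)E(s,y)^* .
\]
This proves (1), and with it the statements on $\rho$ in (2), because $w\in L^2_\loc(\R^3)$. The operator $\one_{\mathcal O}U(t,0)R$ has squared Hilbert--Schmidt norm $\int_{\mathcal O}\Tr E E^*\,dx<\infty$. Hence $\one_{\mathcal O}U(t,0)\Delta U(0,t)\one_{\mathcal O}$ is trace class, with the stated trace.

For (3), let $\Gamma(t)v$ be the coefficient $\zeta(t)$ of $TRv$ in Proposition \ref{prop:pt}, and put $b_j=\kappa_j/(1+\mu_1)$. By uniform boundedness again, $\Gamma$ is a smooth family of bounded operators, and
\[
E(t,x)=r^{\mu_1-1}(1+ib_j\alpha_r)\Gamma(t)+O(r^{\mu_1})
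\]
in norm. As $(1+ib_j\alpha_r)^*(1+ib_j\alpha_r)=1+b_j^2$, we obtain (3) with
\[
\rho_j(t)=(1+b_j^2)\Tr_{\C^4}\big(\Gamma(t)\sgn(\Delta)\Gamma(t)^*\big).\qedhere
\]
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We may take $t_0=0$ and $x_j=0$.

\emph{Step 1: a Hadamard projection.} Let $\vartheta$ be smooth, equal to $t$ for $t\ge-2$ and constant for $t\le-3$. The family $H(\vartheta(t))$ satisfies (A1)--(A3). Let $H_*$ be its value in the past, $\Omega$ its evolution from time $-3$ to time $0$, and $\Pi=\one_{(-\infty,0]}(H_*)$.

For $v\in\Ran\Pi$, the function $Q^+e^{itH_*}v$ is smooth by the spectral theorem. Corollary \ref{cor:freq}, applied first to $H(\vartheta(t))$ and then to $H(t)$, shows that $Q^+T\Omega v$ is smooth. Likewise $Q^-T\Omega v$ is smooth for $v\in\ker\Pi$. So $\gamma=\Omega\Pi\Omega^*$ is Hadamard. In the same way, Proposition \ref{prop:smooth}(a) gives $T\Omega v\in C^\infty(\R;\cH)$ for $v\in\mathcal C=\bigcap_n\Dom H_*^n$.

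Step 1 of the proof of Proposition \ref{prop:smooth}, with $k=1$, shows that a solution is in $C^2(\R;\cH)$ if and only if its value at a given time lies in the domain of the square of the Hamiltonian at that time. Hence $\Omega$ maps $\Dom H_*^2$ onto $\cD_2=\Dom H(0)^2$, continuously by the closed graph theorem. In particular $\Omega\mathcal C$ is dense in $\cD_2$.

\emph{Step 2: the leading term.} We claim that there is a continuous finite rank map $u\mapsto e(u)$ from $\cD_2$ to the admissible zero modes, such that $\|u-e(u)\|_\cK=o(w_j)$, and such that $e(u)$ has growth $w_j$ for some $u$.

If $|\kappa_j|>\sqrt3/2$, take $e(u)=r^{\Theta-1}c_j(u)$ and use (iii) and the density of $\cD_2$ in $\cD$.

If $|\kappa_j|\le\sqrt3/2$, consider the norm $\|f\|_*=\|f\|+\|r^{-1/2}\one_{r<1}f\|$. Lemma \ref{lem:exp} with $a=a_0$ shows that $\|f\|_*\le C\|f\|_\cD$. Together with (A3) this gives $[h\chi_jG(0)f]_1\le C\|f\|_*$. The lemma with $a=1$ thus defines $e(G(0)f)$, continuously for $\|f\|_*$, and in particular $e$ is continuous on $\cD_2=G(0)\cD$. If $e_0$ is a nonzero zero mode of degree $\mu_1-1$, then $f=(H(0)+i)\chi_je_0$ has $\|f\|_*<\infty$ and $e(G(0)f)=e_0$. As $C_c^\infty(X)\subset\cD$ is dense for $\|\cdot\|_*$, the map $e$ does not vanish on $\cD_2$. This proves the claim.

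\emph{Step 3.} The $u\in\cD_2$ for which $e(u)=o(w_j)$ form a proper closed subspace. Hence there is $v\in\mathcal C$ with $\|\Omega v(r\,\cdot)\|_\cK\ge c\,w_j(r)$ for small $r$. Since $\Pi$ preserves $\mathcal C$, we may take $v$ to be a unit vector in $\Ran\Pi$ or in $\ker\Pi$. Accordingly, subtract from $\gamma$, or add to it, the projection onto $\Omega v$. The result is a projection $\gamma_\rf$. It satisfies Proposition \ref{prop:had}(3) because $T\Omega v$ is smooth in $t$, and $|\rho(0,x)|=|\Omega v(x)|^2$.
\end{proof}

\appendix
\section{Moving nuclei}\label{app}

\subsection{Setting}
Let $\Gamma_j=\{(t,z_j(t))\}$ be disjoint smooth worldlines, with $|\dot z_j|<1$ and with $\dot z_j=0$ for large $|t|$. Let $x_j$ be the initial position. Parametrize $\Gamma_j$ by proper time $s$, and let $e_0(s),\dots,e_3(s)$ be the Fermi--Walker transported orthonormal frame which is the standard one in the past. In the Fermi coordinates $(s,y)\mapsto\Gamma_j(s)+\sum y^ke_k(s)$, the dual coframe is
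\[
e^0=(1+\mathsf a(s)\cdot y)\,ds,\qquad e^k=dy^k,
\]
where $\mathsf a$ is the acceleration.

Put $\sigma(\tau\,dt+\xi\cdot dx)=-\tau+\alpha\cdot\xi$ and consider
\[
D=\sum_\mu\sigma(dx^\mu)(-i\p_\mu+A_\mu)+m\beta .
\]
We say that the real one-form $A$ is of \emph{Li\'enard--Wiechert type} if
\begin{itemize}
\item it is smooth off the worldlines;
\item for large $|x|$ its coefficients are in $C^\infty(\R_t;L^\infty)$;
\item near $\Gamma_j$, the coefficients of $A-\kappa_j|y|^{-1}ds$ in Fermi coordinates are in $C^\infty(\R_s;L^\infty_y)$.
\end{itemize}
The retarded potentials of the nuclei are of this type. Indeed, write $y=r\theta$ and the retarded proper time as $s-r\varsigma$. Divided by $r^2$, the light cone condition is a smooth equation which reduces to $\varsigma^2=1$ at $r=0$. By the implicit function theorem, $\varsigma$ and then $rA$ are smooth in $(s,r,\theta)$ up to $r=0$, where $rA=\kappa_j\,ds$.

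By Lorentz covariance there are smooth invertible matrices $\mathsf S_j(s)$, equal to $1$ in the past and constant in the future, such that
\[
\mathsf S_j^*\sigma(e^0)\mathsf S_j=-1,\qquad \mathsf S_j^*\sigma(e^k)\mathsf S_j=\alpha_k .
\]
A \emph{self-adjoint boundary condition} at $\Gamma_j$ is the requirement $c_j(\mathsf S_j^{-1}u)\in\mathcal L_j$, in the variable $y$. Here $\mathcal L_j\subset\cK^{a_0}$ is a fixed subspace equal to its own orthogonal for the form $\la c,\alpha_rc'\ra$. For $\sqrt3/2<|\kappa_j|\le1$, the space \eqref{eq:ground} is an example.

\subsection{Reduction to nuclei at rest}
We use a localized change of frame, in the spirit of Kato--Yajima \cite{KY}. Theorem \ref{thm:move} is the statement that Theorems \ref{thm:in}--\ref{thm:sharp} hold for the Hamiltonian $\tilde H$ constructed below.

\begin{proof}[Proof of Theorem \ref{thm:move}]
Near $\Gamma_j$, let $t_j$ be the function of $s$ which equals $t$ on $\Gamma_j$. Then $t_j-t=O(|y|)$, and this difference vanishes for large $|t|$. Let $0\le\phi_j(|y|)\le1$ be equal to $1$ near $\Gamma_j$ and supported in a thin tube, with $|y||\phi_j'|\le\eta$; a logarithmic cutoff achieves this for any $\eta>0$. Set
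\[
\tilde t=t+\sum_j\phi_j\,(t_j-t).
\]
Then $d\tilde t$ is within $O(\eta)$ of a convex combination of $dt$ and $dt_j$, so it is timelike for small $\eta$.

Let $\mathsf Y$ be the multiple of the timelike vector field $(1-\sum\phi_j)\p_t+\sum\phi_j\p_s$ for which $\mathsf Y\tilde t=1$. Let $\tilde x$ be constant along $\mathsf Y$ and equal to $x$ in the past. Then $(\tilde t,\tilde x)$ are global coordinates. They equal $(t,x)$ in the past and for large $|x|$, and they equal $(t_j(s),x_j+y)$ near $\Gamma_j$. Write $dt\,dx=\mathsf J\,d\tilde t\,d\tilde x$.

Suppose $\mathsf S_j$ is locally constant outside $[s_0,s_1]$. Let $\vartheta(s)$ be smooth and nondecreasing, equal to $s-s_0$ on this interval and constant for large $|s|$. Put $\mathsf S_0=\mathsf S_j(s_0+\phi_j\vartheta(s))$ in the $j$-th tube and $\mathsf S_0=1$ elsewhere. As $\sigma(d\tilde t)$ is negative definite, we can define
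\[
\mathsf S=\mathsf S_0\big(-\mathsf J\,\mathsf S_0^*\sigma(d\tilde t)\mathsf S_0\big)^{-1/2},\qquad \tilde D=\mathsf J\,\mathsf S^*D\,\mathsf S .
\]
The operator $\tilde D$ is formally self-adjoint for $d\tilde t\,d\tilde x$ and has the form $i\p_{\tilde t}+\tilde H(\tilde t)$. Nonzero covectors annihilating $\mathsf Y$ are spacelike, so $\tilde H$ is elliptic. This gives (A1).

Near $\Gamma_j$, put $N_j=(1+\mathsf a\cdot y)\,ds/d\tilde t$. There $\mathsf J=N_j$, $d\tilde t=e^0/N_j$ and $\mathsf S=\mathsf S_j(s)$. The derivative terms of $\tilde H$ are therefore $-iN_j\alpha\cdot\nabla_y$, and the singular part of $A$ contributes
\[
-\frac{N_j\kappa_j}{|y|(1+\mathsf a\cdot y)}=-\frac{N_j\kappa_j}{|y|}+O(1).
\]
The error and all remaining terms are smooth in $\tilde t$ with values in $L^\infty$. This is (A3).

The maximal domain of $\tilde H(\tilde t)$ consists of the functions that are in $\Dm$ near each nucleus and in $H^1$ away from the nuclei, so it does not depend on $\tilde t$. By \eqref{eq:green}, $\tilde H(\tilde t)$ is self-adjoint on $\cD=\{u:c_j(u)\in\mathcal L_j\text{ for all }j\}$. This gives (A2), and the results of Sections \ref{sec:reg} and \ref{sec:two} apply.

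It remains to interpret them. The substitution $u=\mathsf S\tilde u$ is smooth and invertible. It preserves $\Sigma^\pm$, because $\mathsf Y$ is future timelike, and hence it preserves the Hadamard condition. In the far past and in the far future it is a time-independent unitary operator, so it also preserves \eqref{eq:in} and the asymptotic vacua. Near $\Gamma_j$ we have $r=|y|$ and $|\tilde u|^2=-\la u,\sigma(e^0)u\ra_{\C^4}$. These are the distance and the charge density in the instantaneous rest frame.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BWW} D.~Baskin, M.~Wrochna, J.~Wunsch, \emph{Singularities of Dirac--Coulomb propagators}, arXiv:2507.16085.
\bibitem{BW} D.~Baskin, J.~Wunsch, \emph{Diffraction for the Dirac--Coulomb propagator}, Ann. Henri Poincar\'e 24 (2023); arXiv:2011.08890.
\bibitem{BZ} N.~Burq, M.~Zworski, \emph{Geometric control in the presence of a black box}, J. Amer. Math. Soc. 17 (2004), 443--471.
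\bibitem{CS} A.~P.~Contini, A.~Strohmaier, \emph{Hadamard states for spacetimes with timelike boundaries}, arXiv:2609.13358.
\bibitem{DR} J.~Derezi\'nski, B.~Ruba, \emph{Holomorphic family of Dirac--Coulomb Hamiltonians in arbitrary dimension}, Ann. Henri Poincar\'e 25 (2024).
\bibitem{FMR} F.~Finster, S.~Murro, C.~R\"oken, \emph{The fermionic projector in a time-dependent external potential: mass oscillation property and Hadamard states}, arXiv:1501.05522.
\bibitem{FM} R.~L.~Frank, K.~Merz, \emph{Sharp upper bounds for the density of relativistic atoms: noninteracting case}, arXiv:2604.04010.
\bibitem{FNW} S.~A.~Fulling, F.~J.~Narcowich, R.~M.~Wald, \emph{Singularity structure of the two-point function in quantum field theory in curved spacetime, II}, Ann. Physics 136 (1981), 243--272.
\bibitem{GS} C.~G\'erard, T.~Stoskopf, \emph{Hadamard property of the in and out states for Dirac fields on asymptotically static spacetimes}, arXiv:2108.11955.
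\bibitem{Hi} P.~Hintz, \emph{Semiclassical propagation through cone points}, arXiv:2101.01008.
\bibitem{Ho} S.~Hollands, \emph{The Hadamard condition for Dirac fields and adiabatic states on Robertson--Walker spacetimes}, Comm. Math. Phys. 216 (2001), 635--661.
\bibitem{KY} T.~Kato, K.~Yajima, \emph{Dirac equations with moving nuclei}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 54 (1991), 209--221.
\bibitem{Pa} A.~Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.
\bibitem{PS} R.~T.~Powers, E.~St\o rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. 16 (1970), 1--33.
\bibitem{Ra} M.~J.~Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Comm. Math. Phys. 179 (1996), 529--553.
\bibitem{SV} H.~Sahlmann, R.~Verch, \emph{Microlocal spectrum condition and Hadamard form for vector-valued quantum fields in curved spacetime}, Rev. Math. Phys. 13 (2001), 1203--1246.
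\bibitem{SVW} A.~Strohmaier, R.~Verch, M.~Wollenberg, \emph{Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh--Schlieder theorems}, J. Math. Phys. 43 (2002), 5514--5530.
\bibitem{Th} B.~Thaller, \emph{The Dirac Equation}, Springer, 1992.
\bibitem{Wr} M.~Wrochna, \emph{Quantum field theory in static external potentials and Hadamard states}, arXiv:1108.2982.
\end{thebibliography}

\end{document}
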